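\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\mmod}{/\!\!/}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title[The splitting of $\BP{2}$-cooperations]{A short proof of the splitting of $\BP{2}$-cooperations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Culver proved that the Adams $E_2$-page for $\BP{2}\wedge\BP{2}$ is the sum of an even, $v_2$-torsion free module and a vector space in filtration $0$. We deduce this from the exactness of the Koszul complex of a regular sequence, by a short induction on sets of Milnor primitives. The same proof applies to $\BP{n}\wedge\BP{m}$ for all $m\geq n$ and at all primes. It also identifies both summands explicitly.
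\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of Culver's structure theorem for the cooperations of the truncated Brown--Peterson spectrum $\BP{2}$. The model for that theorem is Adams' calculation at height $1$ \cite[Part III]{Adams}, where all the $v_1$-torsion in the Adams spectral sequence for $\BP{1}\wedge\BP{1}$ turns out to lie on the $0$-line. At height $2$ and the prime $2$, Culver \cite[Theorem 2.1]{Culver} obtained a decomposition of $\F_2[v_0,v_1,v_2]$-modules
\[
\Ext_{E(2)}(\F_2,H_*\BP{2})=\cC\oplus V
\]
in which $\cC$ is even and $v_2$-torsion free, and $V$ lies in Adams filtration $0$. He treated odd primes by the same method in \cite{CulverOdd}. Such decompositions are the first step towards a height $2$ version of Mahowald's $bo$-resolutions \cite{Mahowald}. They are also an input to Tatum's splitting of $\BP{2}\wedge\BP{2}$ in terms of Brown--Gitler spectra \cite{Tatum}.

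The argument of \cite{Culver,CulverOdd} is the only earlier proof that we know. It first splits a free $E(2)$-module off $H_*\BP{2}$, by a zig-zag argument in Margolis homology, and then splits a free $E(1)$-module off the quotient. What remains is decomposed by weight into invertible $E(1)$-modules, to which the classification of Adams and Priddy \cite{AdamsPriddy} applies. A Bockstein spectral sequence completes the proof. At the end of \cite[\S2.5]{Culver}, Culver raises the same problem for $\BP{n}\wedge\BP{m}$ with $m\geq n$, and names the first of these steps as the obstacle.

Our proof does not decompose $H_*\BP{2}$ at all. The $E_2$-page is the Koszul homology of the sequence
\[
v_0\zeta_k^2+v_1\zeta_{k-1}^4+v_2\zeta_{k-2}^8\qquad(k\geq3),
\]
and we make two observations about it. First, the sequence is regular once $v_0$ is inverted, so the higher Koszul homology is $v_0$-power torsion. Second, a class in positive filtration killed by $v_i$ comes from higher Koszul homology modulo $v_i$ \emph{in the same filtration}. Setting $v_i=0$ gives a sequence of the same shape with fewer terms, so we can induct. These observations are Lemma \ref{lem:torsion} and Proposition \ref{prop:induction}. Neither depends on the height or the prime, so we work with $\BP{n}\wedge\BP{m}$ from the start, and this settles Culver's problem as well. Afterwards we recover the free summand and the splitting of spectra, and give generators and relations for $\cC$. We do not revisit the recursive construction of a basis in \cite[\S3]{Culver}.

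Several ingredients come from earlier work. The length grading and the use of reduction modulo $v_2$ are taken from \cite{Culver}. Angeltveit and Lind \cite{AngeltveitLind} study the same complex with cohomology in place of homology. They too consider all subsets of the Milnor primitives, and they rule out $v_i$-towers in odd degrees. Baker and Richter \cite{BakerRichter} apply Koszul complexes to cooperations at height $1$. Strickland \cite{Strickland} and Powell \cite{Powell} use Bockstein sequences and Milnor primitives to control the torsion in the $\BP{n}$-cohomology of elementary abelian groups. Finally, our induction is close in spirit to the bounds on Castelnuovo--Mumford regularity obtained from complexes that are exact off a small locus, as in \cite{GLP}. We use no result of these papers.

\subsection*{Conventions}

We fix a prime $p$ and integers $0\leq n\leq m$. The main theorem of \cite{Culver} is the case $p=m=n=2$. Spectra are completed at $p$, and (co)homology has coefficients in $\F_p$. We write $A$ for the Steenrod algebra and $E(n)$ for its exterior subalgebra on the Milnor primitives $Q_0,\ldots,Q_n$. A class in $\Ext^{s,t}$ has \emph{filtration} $s$ and \emph{stem} $t-s$. A module is \emph{$v_i$-torsion free} if $v_i$ acts injectively on it.

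\section{The Adams spectral sequence for \texorpdfstring{$\BP{n}\wedge\BP{m}$}{BP<n> smash BP<m>}}

Put $X=\BP{n}\wedge\BP{m}$ and $M=H_*\BP{m}$. Wilson \cite[Proposition 1.7]{Wilson} showed that $H^*\BP{n}\cong A\mmod E(n)$. By the K\"unneth and change of rings isomorphisms, the Adams spectral sequence of $X$ is therefore
\[
E_2=\Ext_{E(n)}(\F_p,M)\Longrightarrow\pi_*X.
\]
Its $E_2$-page is a module over $\Ext_{E(n)}(\F_p,\F_p)=\F_p[v_0,\ldots,v_n]$, where $v_i$ has filtration $1$ and stem $2p^i-2$. Here is the main theorem.

\begin{thm}\label{thm:main}
There is a decomposition $E_2=\cC\oplus V$ of bigraded $\F_p[v_0,\ldots,v_n]$-modules such that $V$ lies in filtration $0$, while $\cC$ lies in even stems and is $v_i$-torsion free for every $0\leq i\leq n$.
\end{thm}

Since $v_i$ raises filtration, the theorem forces $V$ to be the kernel of $v_i$ for each $i$. As in \cite{Culver}, it also rules out differentials.

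\begin{cor}\label{cor:collapse}
The Adams spectral sequence of $X$ has $E_2=E_\infty$.
\end{cor}
\begin{proof}
Suppose that $E_r=E_2$, and let $x\in E_r$ be homogeneous. The class $d_rx$ has positive filtration, so it lies in $\cC$. If the stem of $x$ is even, then that of $d_rx$ is odd, and $d_rx=0$. If the stem of $x$ is odd, then $x\in V$. The differentials are $v_0$-linear because $v_0$ comes from the sphere, so $v_0d_rx=d_r(v_0x)=0$. Again $d_rx=0$.
\end{proof}

\subsection{The module structure of \texorpdfstring{$H_*\BP{m}$}{the homology of BP<m>}}

We recall Milnor's formulas \cite{Milnor} in a notation that covers all primes. Let $\zeta_k$ and $\overline\tau_k$ be the conjugates of his generators of $A_*$, and put
\[
(b_k,e_k)=
\begin{cases}
(\zeta_k^2,\ \zeta_{k+1}) & \text{if } p=2,\\
(\zeta_k,\ \overline\tau_k) & \text{if } p>2.
\end{cases}
\]
Then $b_0=1$, $|b_k|=2p^k-2$ and $|e_k|=2p^k-1$. The coproduct is
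\[
\psi(b_k)=\sum_{i=0}^k b_i\otimes b_{k-i}^{p^i},
\qquad
\psi(e_k)=1\otimes e_k+\sum_{i=0}^k e_i\otimes b_{k-i}^{p^i}.
\]
The subalgebra $M=(A\mmod E(m))_*$ of $A_*$ is a free module over
\[
B=\F_p[b_1,b_2,\ldots]
\]
on the products $e_{k_1}\cdots e_{k_\ell}$ with $\ell\geq0$ and $m<k_1<\cdots<k_\ell$. Following \cite{Culver}, we say that the $B$-linear combinations of such products with $\ell$ factors have \emph{length} $\ell$. Length and degree agree modulo $2$.

The quotient $E(n)_*$ of $A_*$ is exterior on $e_0,\ldots,e_n$, and $Q_i$ acts on $M$ by taking the coefficient of $e_i$ in the $E(n)_*$-coaction. Thus $Q_i$ is a graded derivation with $Q_ib_k=0$ and $Q_ie_k=b_{k-i}^{p^i}$. In other words, it is the $B$-linear map given by
\begin{equation}\label{eq:action}
Q_i(e_{k_1}\cdots e_{k_\ell})=\sum_{a=1}^{\ell}(-1)^{a-1}\,b_{k_a-i}^{p^i}\;e_{k_1}\cdots\widehat{e_{k_a}}\cdots e_{k_\ell}.
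\end{equation}
We will use only this formula, so it does not matter that $e_k^2\neq0$ when $p=2$.

\subsection{Koszul complexes}

\begin{defn}
For a subset $I\subseteq\{0,\ldots,n\}$, let $P_I=\F_p[v_i\mid i\in I]$, and let $K_I$ be the complex
\[
K_I=P_I\otimes M,\qquad d=\sum_{i\in I}v_iQ_i.
\]
The \emph{filtration} of a monomial in $K_I$ is its total degree in the $v_i$. The differential raises filtration by $1$ and lowers length by $1$. We write $H(I)$ for the homology of $K_I$, and $H^s_\ell(I)$ for its summand of filtration $s$ and length $\ell$.
\end{defn}

For $I=\{0,\ldots,n\}$ this is the standard complex for Ext over an exterior algebra. To obtain it, resolve $\F_p$ over $E(n)$ by the tensor product of the periodic complexes
\[
\cdots\xrightarrow{\,Q_i\,}E(Q_i)\xrightarrow{\,Q_i\,}E(Q_i),
\]
and apply $\Hom_{E(n)}(-,M)$. The class $v_i$ acts by shifting the $i$th factor. Hence
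\begin{equation}\label{eq:E2}
E_2=H(\{0,\ldots,n\})
\end{equation}
as $\F_p[v_0,\ldots,v_n]$-modules. As the $v_i$ have even stems, classes of length $0$ lie in even stems.

On the other hand, \eqref{eq:action} says that $K_I$, graded by length, is the Koszul complex over the polynomial ring $P_I\otimes B$ of the elements
\begin{equation}\label{eq:r}
r_k=de_k=\sum_{i\in I}v_i\,b_{k-i}^{p^i}\qquad(k>m).
\end{equation}
Recall that a sequence generating a proper ideal in a commutative ring is \emph{regular} if each term is a non-zero-divisor modulo the earlier ones. The Koszul complex of a finite regular sequence is exact in positive degrees \cite[Theorem 16.5(i)]{Matsumura}. The same holds for an infinite one, since homology commutes with increasing unions.

\begin{lem}\label{lem:torsion}
Suppose that $I$ is nonempty, with least element $j$. Then every class of positive length in $H(I)$ is killed by a power of $v_j$.
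\end{lem}
\begin{proof}
Put $L=P_I[v_j^{-1}]$. Localization is exact, so it suffices to show that $r_{m+1},r_{m+2},\ldots$ is regular in $L[b_1,b_2,\ldots]$. All the terms lie in the proper ideal $(b_1,b_2,\ldots)$. By the choice of $j$, the element $v_j^{-1}r_k$ is a monic polynomial in $b_{k-j}$ with coefficients in $L[b_1,\ldots,b_{k-j-1}]$. The earlier terms $r_{m+1},\ldots,r_{k-1}$ lie in this coefficient ring. Modulo these terms, $v_j^{-1}r_k$ is therefore still a monic polynomial in the free variable $b_{k-j}$, and so it is a non-zero-divisor.
\end{proof}

\subsection{The Bockstein induction}

\begin{prop}\label{prop:induction}
For every $I\subseteq\{0,\ldots,n\}$ and every $s>0$:
\begin{enumerate}
\item[(a)] the map $v_i\colon H^s_\ell(I)\to H^{s+1}_\ell(I)$ is injective for all $i\in I$ and $\ell\geq0$;
\item[(b)] $H^s_\ell(I)=0$ for all $\ell>0$.
\end{enumerate}
\end{prop}
\begin{proof}
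We induct on the size of $I$. There is nothing to prove when $I$ is empty, because $K_\emptyset=M$ lies in filtration $0$.

Let $i\in I$. Then $v_i$ acts injectively on $K_I$, and $K_I/v_iK_I=K_{I\setminus\{i\}}$. Suppose that $x\in K_I$ is a cycle of filtration $s>0$ and length $\ell$, and that $v_ix=dy$. We may take $y$ to have filtration $s$ and length $\ell+1$. Modulo $v_i$ the element $y$ is a cycle, and hence a boundary by (b) for $I\setminus\{i\}$. So $y=dz+v_iw$ for some $z,w\in K_I$. Applying $d$ gives $v_ix=v_i\,dw$, and therefore $x=dw$. This proves (a).

By (a), every power of $v_{\min I}$ is injective on $H^s_\ell(I)$ when $s>0$. Now (b) follows from Lemma \ref{lem:torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $I=\{0,\ldots,n\}$, so that $E_2=H(I)$ by \eqref{eq:E2}. Let $V$ be the submodule of classes killed by all of $v_0,\ldots,v_n$. Suppose that $v_ix=0$ for a single $i$. By (a), the class $x$ lies in filtration $0$. Each $v_jx$ lies in filtration $1$ and is killed by $v_i$, so it vanishes by (a) again. Thus $V$ lies in filtration $0$ and is the kernel of each $v_i$. By (b), it contains every class of positive length.

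Choose a graded vector space complement $W$ to $V\cap H^0_0(I)$ in $H^0_0(I)$, and put
\[
\cC=W\oplus\bigoplus_{s>0}H^s_0(I).
\]
Then $E_2=\cC\oplus V$. The $v_i$ preserve length and raise filtration, so $\cC$ is a submodule. It lies in even stems because it has length $0$. It is $v_i$-torsion free because it meets $\ker v_i=V$ trivially.
\end{proof}

\begin{rmk}
The proof of (a) spells out the exactness of
\[
H^s_{\ell+1}(I\setminus\{i\})\longrightarrow H^s_\ell(I)\xrightarrow{\ v_i\ }H^{s+1}_\ell(I).
\]
For $I=\{0,1,2\}$ and $i=2$, this is the Bockstein sequence used in \cite[\S2.5]{Culver}. There the Bockstein spectral sequence collapses by parity, so the odd classes on the $0$-line have to be removed beforehand. Since the connecting map preserves $s$, these classes cannot create torsion in positive filtration, and we are free to leave them in place.
\end{rmk}

\subsection{Topological splitting}

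The main theorem is now proved. To lift it to spectra we identify $V$ inside $M$. There are no boundaries in filtration $0$, so the filtration $0$ part of $H(I)$ is the subspace of $M$ killed by the $Q_i$ with $i\in I$.

\begin{lem}\label{lem:V}
We have $V=Q_0Q_1\cdots Q_nM$.
\end{lem}
\begin{proof}
Let $V_I\subseteq M$ consist of the classes of filtration $0$ in $H(I)$ that are killed by $v_i$ for all $i\in I$. Put $Q_I=\prod_{i\in I}Q_i$. We show by induction that $V_I=Q_IM$. Both sides are $M$ when $I$ is empty.

For $y\in M$ and $i\in I$, the element $Q_Iy$ is a cycle and $v_iQ_Iy=\pm d(Q_{I\setminus\{i\}}y)$. Hence $Q_IM\subseteq V_I$. Conversely, let $x\in V_I$ have length $\ell$, and pick $i\in I$. Then $v_ix=dy$ for some $y\in M$ of length $\ell+1$. This means that $Q_iy=x$ and that $y$ is a cycle in $K_{I\setminus\{i\}}$. As $y$ has positive length, Proposition \ref{prop:induction}(b) puts it in $V_{I\setminus\{i\}}=Q_{I\setminus\{i\}}M$. So $x\in Q_IM$.
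\end{proof}

We use the following theorem of Margolis \cite{Margolis}. Let $Z$ be a bounded below spectrum of finite type, and suppose that $H^*Z\cong N'\oplus F'$ as $A$-modules with $F'$ free. Then $Z\simeq Y\vee HU$, where $H^*Y\cong N'$ and $HU$ is the Eilenberg--Mac Lane spectrum of a graded $\F_p$-vector space $U$, with $H^*HU\cong F'$.

\begin{cor}\label{cor:top}
There is an equivalence $X\simeq Y\vee HV$ for which $\pi_*X=\pi_*Y\oplus V$ is a decomposition of $\pi_*\BP{n}$-modules. The summand $\pi_*Y$ lies in even degrees. Each of $p,v_1,\ldots,v_n$ acts injectively on $\pi_*Y$ and by zero on $V$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:V}, we can choose $y_\alpha\in M$, homogeneous in degree and length, such that the elements $Q_0\cdots Q_ny_\alpha$ form a basis of $V$. Let $F$ be the free $E(n)$-module on the $y_\alpha$. The map $F\to M$ is injective on the socle $Q_0\cdots Q_nF$, so it is injective. Free $E(n)$-modules are injective modules, so $M=F\oplus N$ for some $N$. We have $\Ext_{E(n)}(\F_p,F)=V$, and therefore $\Ext_{E(n)}(\F_p,N)\cong\cC$.

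Dually, $H^*X\cong A\otimes_{E(n)}M^*$ is the sum of $A\otimes_{E(n)}N^*$ and a free $A$-module. Margolis' theorem gives $X\simeq Y\vee HU$ with $E_2(Y)\cong\cC$ as an $\F_p[v_0]$-module. In particular $\pi_*Y$ is even. The summand $U=E_2(HU)$ is the kernel of $v_0$ on $E_2(X)$, so $U=V$.

The subgroup $\pi_*Y$ contains every element of $\pi_*X$ of positive Adams filtration, so it is a submodule. A nonzero element of $\pi_*Y$ is detected by a class outside $V$. The product of that class with $v_i$ is nonzero in $E_2=E_\infty$, so $p,v_1,\ldots,v_n$ act injectively on $\pi_*Y$. Finally, let $x\in\pi_*HV$. Then $v_ix$ has positive filtration and is killed by $p$, so it is zero.
\end{proof}

\begin{rmk}
Culver's approach requires the submodule $S(m,n)\subseteq M$ generated by the elements of length greater than $n$ to be free. We can now see that it equals $F$. Each $y_\alpha$ has length greater than $n$, so $F\subseteq S(m,n)$. Since $F$ is a summand, the socle of $M/F$ is the quotient of $E_2^{0,*}$ by $V$, which has length $0$. Any nonzero element of $M/F$ of length $\ell$ is therefore carried to a nonzero element of the socle by a product of $\ell$ distinct $Q_i$. As $Q_0\cdots Q_n$ kills $M/F$, we get $\ell\leq n$, and so $S(m,n)\subseteq F$. In particular, when $p=m=n=2$ our $V$ is the summand of the same name in \cite{Culver}.
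\end{rmk}

\section{Calculations}

The Koszul complex also describes the torsion free summand in closed form.

\subsection{Generators and relations}

Let $R=\F_p[v_0,\ldots,v_n]\otimes B$, and let $r_k\in R$ be the element \eqref{eq:r} for $I=\{0,\ldots,n\}$. For $m<k_0<\cdots<k_n$, put
\[
\Delta(k_0,\ldots,k_n)=\det\bigl(b_{k_j-i}^{p^i}\bigr)_{0\leq i,j\leq n}.
\]

\begin{prop}
As an $\F_p[v_0,\ldots,v_n]$-module, $\cC$ is isomorphic to the quotient of $R$ by the ideal generated by the $r_k$ with $k>m$ and all the $\Delta(k_0,\ldots,k_n)$.
\end{prop}
\begin{proof}
The length $0$ part of $E_2$ is $R/(r_k\mid k>m)$, and $\cC\cong E_2/V$ is its quotient by the length $0$ part of $V$. By Lemma \ref{lem:V} and \eqref{eq:action}, the latter is spanned over $B$ by the elements
\[
Q_0\cdots Q_n(e_{k_0}\cdots e_{k_n})=\pm\Delta(k_0,\ldots,k_n).
\]
These classes are killed by the $v_i$, so their span over $B$ is also their span over $R$.
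\end{proof}

\subsection{Low degrees}

Take $p=m=n=2$. The first relation is
\[
r_3=v_0\zeta_3^2+v_1\zeta_2^4+v_2\zeta_1^8,
\]
which is the one used to resolve $v_2$-extensions in \cite[\S3.3]{Culver}.

The operator $Q_0Q_1Q_2$ lowers degree by $11$ and length by $3$. The lowest monomial of length at least $3$ is $\zeta_4\zeta_5\zeta_6$, in degree $109$. Hence the first nonzero element of $V$ is
\[
\Delta(3,4,5)=\det
\begin{pmatrix}
\zeta_3^2&\zeta_4^2&\zeta_5^2\\[2pt]
\zeta_2^4&\zeta_3^4&\zeta_4^4\\[2pt]
\zeta_1^8&\zeta_2^8&\zeta_3^8
\end{pmatrix},
\]
in stem $98$. In the same way, the first element of $V$ in an odd stem is $Q_0Q_1Q_2(\zeta_4\zeta_5\zeta_6\zeta_7)$, in stem $225$. It is nonzero because its coefficient on the basis element $e_6=\zeta_7$ is $\Delta(3,4,5)$. By Corollary \ref{cor:top}, the first torsion in $\BP{2}_*\BP{2}$ occurs in degree $98$, and the first nonzero group of odd degree occurs in degree $225$.

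\end{document}
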